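\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[Theorem]{Problem}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{openque}[Theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

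\begin{document}

\title[Polynomial families for sums of three cubes]{Polynomial families for sums of three cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an integer which is neither a cube nor twice a cube. Mordell proved that $x^3+y^3+z^3=k$ has no solution in non-constant rational polynomials of degree at most $4$, and it is an open problem whether one exists in higher degree. We show that a polynomial solution through an integer point has degree at least $p+2$ for every prime $p\geq5$ dividing $k$ exactly once or twice. A similar bound holds for all smooth ternary forms of degree at least $3$. It comes from the vanishing of a log $2$-form on an arithmetic surface. We also extend Mordell's theorem to degree $8$ for all but seven classes of $k$ modulo cubes, and rule out polynomial solutions of every degree for $ax^3+by^3+cz^3=k$ when $a,b,c$ are distinct modulo cubes.
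\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a non-zero integer and consider the affine cubic surface
\begin{equation}\label{eq:cubes}
x^3+y^3+z^3=k.
\end{equation}
A \emph{polynomial solution} of \eqref{eq:cubes} is a non-constant triple $f=(x,y,z)\in\QQ[t]^3$ satisfying it. The \emph{degree} of $f$ is the largest of the degrees of $x$, $y$ and $z$. Geometrically, $f$ parametrizes an $\Aff^1$-curve, that is, a rational curve with a single place on the elliptic curve at infinity.

Such curves matter for the distribution of integer points. A polynomial solution of degree $d$ with integer coefficients produces at least a constant times $B^{1/d}$ integer points of size at most $B$. In the absence of such families, the heuristic of Heath-Brown \cite{HB} predicts only logarithmic growth. For this reason the $\Aff^1$-curves are removed in the counting conjectures of \cite{BW}.

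Polynomial solutions exist when $k$ is a cube or twice a cube. Besides the line $(t,-t,1)$, there are the identities
\begin{align}
(9t^4)^3+(3t-9t^4)^3+(1-9t^3)^3&=1,\label{eq:mahler}\\
(1+6t^3)^3+(1-6t^3)^3+(-6t^2)^3&=2\label{eq:were}
\end{align}
of Mahler \cite{Mah} and Werebrusov (see \cite{Mor}). Lehmer \cite{Leh} derived from \eqref{eq:mahler} solutions of arbitrarily large degree for $k=1$. No example is known for any other $k$.

\begin{problem}\label{prob}
Does \eqref{eq:cubes} have a polynomial solution for some $k$ which is neither a cube nor twice a cube?
\end{problem}

In 1942, Mordell \cite{Mor} showed that there is none of degree at most $4$. Segre studied curves of small degree on diagonal cubic surfaces more generally, see \cite{Seg}. Mordell's theorem is the strongest published result on Problem \ref{prob} that we know of.

In this paper we give an obstruction which applies in arbitrary degree, and which forces the degree to exceed the prime factors of $k$. We do not solve Problem \ref{prob} completely: for any given $k$, solutions of large degree are not excluded. For diagonal cubic equations whose coefficients are distinct modulo cubes, we answer the corresponding question in all degrees.

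\subsection{Summary of results}

We write $v_p$ for the $p$-adic valuation.

\begin{definition}
A polynomial solution $f$ is \emph{integral} if $f(t_0)\in\ZZ^3$ for some $t_0\in\QQ$. Equivalently, $f$ acquires integer coefficients after an affine change of $t$ over $\QQ$.
\end{definition}

Our main result, proven in Section \ref{sec:fermat}, is the following.

\begin{Theorem}\label{thm:main}
Let $p\geq5$ be a prime with $v_p(k)\in\{1,2\}$. Then the degree $d$ of every integral polynomial solution of \eqref{eq:cubes} is divisible by $3$ and satisfies
\[
d\geq p+2.
\]
\end{Theorem}

For instance, $d\geq21$ for $k=114$ and $d\geq213$ for $k=633$. The positive integers $k$ with a prime factor larger than $\sqrt k$ have density $\log2$, and for all sufficiently large ones we get $d>\sqrt k$.

Theorem \ref{thm:main} sharpens a bound which has nothing to do with the shape of the Fermat cubic.

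\begin{Theorem}[See Theorem \ref{thm:index}]\label{thm:general}
Let $F\in\ZZ_p[X,Y,Z]$ be a form of degree $n\geq3$ whose reduction modulo $p$ defines a smooth plane curve. Let $k\in\ZZ_p$ and $\nu=v_p(k)$. Assume that $0<\nu<n$ and $p\nmid n\nu$. Then every non-constant $f\in\QQ_p[t]^3$ with $F(f)=k$ and $f(0)\in\ZZ_p^3$ has degree at least $p$.
\end{Theorem}

The proof identifies a specific term of $f$ whose exponent has to be a positive multiple of $p$. For \eqref{eq:were} and $p=2$, it is the term $-6t^2$.

In small degree we can drop the integrality assumption, and so extend Mordell's theorem in its original formulation.

\begin{Theorem}[See \S\ref{sec:six}]\label{thm:eight}
Assume that $3\nmid v_p(k)$ for some prime $p\geq5$. Then \eqref{eq:cubes} has no polynomial solution of degree at most $8$.
\end{Theorem}

Thus, up to degree $8$, Problem \ref{prob} is reduced to $k\in\{3,4,6,9,12,18,36\}$. Our last two statements hold in every degree. They use only the position of the point at infinity.

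\begin{Theorem}[See Section \ref{sec:contact}]\label{thm:all}
Let $k$ be a non-zero integer.
\begin{enumerate}
\item Let $a,b,c\in\QQ^\times$ and assume that none of $a/b$, $b/c$, $c/a$ is a cube in $\QQ$. Then $ax^3+by^3+cz^3=k$ has no non-constant solution in $\QQ[t]$.
\item Let $p\neq3$ be a prime dividing $k$, and let $(x_0,y_0,z_0)$ be an integer solution of \eqref{eq:cubes} with $p\nmid x_0y_0z_0$. Then $(x_0,y_0,z_0)\notin f(\CC)$ for every polynomial solution $f$.
\end{enumerate}
\end{Theorem}

\begin{example}
The solution
\[
8866128975287528^3+(-8778405442862239)^3+(-2736111468807040)^3=33
\]
of Booker \cite{Boo} is congruent to $(10,3,6)$ modulo $11$. Hence it belongs to no polynomial family with rational coefficients.
\end{example}

\subsection{Differentiating with respect to $p$}

We explain the idea behind Theorem \ref{thm:general}. This subsection is motivation only.

Replace $p$ by a variable $\tau$, and suppose that $F(f(\tau,t))=\tau$ over $\CC$. Then $\tau^{-1/n}f(\tau,t)$ is a family of $\Aff^1$-curves on the fixed surface $F=1$. This surface carries a non-zero log $2$-form. Contracting its pullback with $\partial/\partial\tau$ gives a $1$-form on $\PP^1$ with at most one simple pole, and such a form is zero. So the curves cannot move. On the other hand, if $f(\tau,0)$ is regular at $\tau=0$, then they contain a point which runs off to the curve at infinity along an almost radial path. An $\Aff^1$-curve cannot follow this path, and we reach a contradiction.

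Over $\ZZ_p$ the role of $\diff\tau/\tau$ is played by the log differential $\dlog p$, which is non-zero but is killed by $p$. So the argument survives modulo $p$. The assumption $\nu<n$ makes this precision sufficient. What is lost is that derivatives of $p$-th powers vanish, and this is why we obtain a bound on the degree rather than non-existence.

\subsection{Analogies and earlier work}

The use of a $2$-form to obstruct families of rational curves or rational equivalences goes back to Mumford \cite{Mum}. Its logarithmic version shows that $\Aff^1$-curves on a log Calabi-Yau surface do not move. This is \cite[Proposition 1.1]{Tak}, see also \cite[\S2.2]{CGKT}, and Proposition \ref{prop:vanish} is an arithmetic form of it. The torsion condition on the point of contact in Lemma \ref{lem:torsion} is standard in the enumeration of these curves, see \cite{Tak} and \cite[\S2.3]{CGKT}.

Differentials of rings of $p$-adic integers were studied by Fontaine \cite{Fon}, and Lemma \ref{lem:base} is a logarithmic variant of his calculation. Differential methods modulo $p$ were applied to torsion points on curves by Coleman \cite{Col} and Buium \cite{Bui}. We use the logarithmic formalism of Kato \cite{Kat}.

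\section{Maximally tangent curves on cyclic surfaces}\label{sec:contact}

Let $F(X,Y,Z)$ be a form of degree $n\geq3$ defining a smooth plane curve over a field of characteristic $0$. Set
\begin{equation}\label{eq:SE}
S=\{F(X,Y,Z)=V^n\}\subset\PP^3,\qquad E=S\cap\{V=0\}.
\end{equation}
Let $f=(x,y,z)=\sum_{j=0}^df_jt^j$ be a solution of $F(f)=k\neq0$ of degree $d>0$. After choosing $\kappa$ with $\kappa^n=k$, we obtain a morphism
\begin{equation}\label{eq:g}
g=(x:y:z:\kappa):\PP^1\longrightarrow S,\qquad g^*E=d\cdot\infty.
\end{equation}
We call $P=g(\infty)\in E$ the \emph{point of contact}. It is the direction of the leading coefficient $f_d$, so it is defined over the field of definition of $f$.

\subsection{The point of contact}

\begin{Lemma}\label{lem:torsion}
Assume that $n=3$ and let $O\in E$ be a flex. Then $3d(P-O)\sim0$.
\end{Lemma}

\begin{proof}
We work over an algebraic closure. On the tangent line at a flex, $F$ restricts to the cube of a linear form. So the preimage of this tangent line in $S$ consists of three lines through the flex. The nine flexes account in this way for all $27$ lines of $S$, and these generate $\Pic(S)$ \cite[\S V.4]{Har}. Restricting the class of $g_*[\PP^1]$ to $E$, we find that $dP\sim\sum n_iO_i$, where the $O_i$ are flexes and $\sum n_i=d$. Since $3(O_i-O)\sim0$, the assertion follows.
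\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
Let $F=aX^3+bY^3+cZ^3$ and suppose that there is a non-constant solution. Write $A=aX^3$, $B=bY^3$, $C=cZ^3$ and $m=abc$. On $E$ we have $A+B+C=0$ and $ABC=m(XYZ)^3$. Hence
\[
\xi=\frac{4m\,XYZ}{A+B},\qquad \eta=4m\,\frac{A-B}{A+B}
\]
define a morphism $\psi$ over $\QQ$ from $E$ to the elliptic curve $\eta^2=\xi^3+16m^2$. It sends the flexes with $Z=0$ to the origin. Therefore $\psi(P)$ is a rational torsion point by Lemma \ref{lem:torsion}.

By \cite[Theorem 5.3]{Kna}, the rational torsion points are the origin and $(0,\pm4m)$, together with $(-e^2,0)$ and $(2e^2,\pm3e^3)$ if $4m=e^3$ for some $e\in\QQ$. So the value of $(A-B)/(A+B)$ at $P$ is $\infty$, $\pm1$, $0$ or $\pm3$. For the values $\infty$ and $\pm1$, one of $A,B,C$ vanishes at $P$ and the other two are opposite and non-zero. For the values $0$ and $\pm3$, two of $A,B,C$ are equal and non-zero. As $P$ is rational, in each case one of $a/b$, $b/c$, $c/a$ is a cube.
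\end{proof}

\subsection{Reduction modulo $p$}\label{sec:reduction}

We fix a prime $p$ and the following notation for the rest of the paper. Let $\FF=\ol{\FF}_p$, let $W$ be its ring of Witt vectors, and let $K$ be the fraction field of $W$. Denote by $v$ the valuation on $\ol K$ with $v(p)=1$. The valuation of a vector is the minimum of the valuations of its entries. For $0\neq a\in\ol K^3$, we write $[a]\in\PP^2(\FF)$ for the reduction of the direction of $a$.

For $\rho\in\QQ$ and a polynomial or vector of polynomials $h=\sum h_jt^j$, set
\[
v_\rho(h)=\min_j\big(v(h_j)-j\rho\big).
\]
This is the Gauss valuation of the disk $v(t)\geq-\rho$. In particular, $v(h(\tau))\geq v_\rho(h)$ for every $\tau$ in that disk. An index $j$ attaining the minimum is called \emph{$\rho$-dominant} for $h$.

Choose $\varpi\in\ol K$ with $v(\varpi)=\rho$ and put $T=\varpi t$. If $h\neq0$, we divide $h$ by a constant of valuation $v_\rho(h)$ and reduce its coefficients as a polynomial in $T$. The result $\bar h$ is the \emph{reduction of $h$ at $\rho$}. It is non-zero and well defined up to a scalar, and its exponents are the $\rho$-dominant indices.

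\begin{Lemma}\label{lem:direction}
Let $F\in W[X,Y,Z]$ be a form of degree $n\geq3$ with smooth reduction. Let $f\in\ol K[t]^3$ be a solution of $F(f)=k$ of degree $d>0$, where $v(k)>0$ and $v(f(0))=0$.
\begin{enumerate}
\item If $j$ is $\rho$-dominant for $f$ for some $\rho$, then $[f_j]=[f(0)]$. In particular, $[f_d]=[f(0)]$.
\item Let $\ell$ be a linear form over $W$ and let $\rho\in\QQ$. Then $v_\rho(\ell(f))=v_\rho(f)$ if $\ell(f(0))$ is a unit, and $v_\rho(\ell(f))>v_\rho(f)$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
For every $\rho$ we have $n\,v_\rho(f)\leq0<v(k)$. So the reduction of $f$ at $\rho$ satisfies $F(\bar f)=0$. A smooth plane curve of degree $n\geq3$ has positive genus, hence $\bar f$ is a polynomial times a constant vector. This says that $[f_j]$ is the same for all $\rho$-dominant $j$. Thus $[f_j]$ is constant along each edge of the Newton polygon of $f$. Consecutive edges share a vertex and the polygon runs from $j=0$ to $j=d$, which proves (1). Assertion (2) follows by applying $\ell$ to the dominant terms.
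\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(2)]
Suppose that $f(t_0)=(x_0,y_0,z_0)$. Then $t_0$ is algebraic, and we view it in $\ol K$. Lemma \ref{lem:direction}(1), applied to $f(t+t_0)$, shows that $(x_0:y_0:z_0)$ and $P$ have the same reduction. By Fermat's last theorem for the exponent $3$, one coordinate of the rational point $P$ is zero. Hence $p\mid x_0y_0z_0$, a contradiction.
\end{proof}

\section{Log differentials over the Witt vectors}\label{sec:log}

We give $\Spec W$ the \emph{trivial} log structure. For a fine log scheme $Y$ over $W$, we denote by $\Omega^1_Y$ its sheaf of log differentials relative to $W$, and we put $\Omega^2_Y=\bigwedge^2\Omega^1_Y$. We use the following result from \cite[Proposition 3.12]{Kat}. If $\varphi:Y\to B$ is log smooth, then
\begin{equation}\label{eq:kato}
0\to\varphi^*\Omega^1_B\to\Omega^1_Y\to\Omega^1_{Y/B}\to0
\end{equation}
is exact and locally split, where $\Omega^1_{Y/B}$ is the sheaf of relative log differentials.

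\subsection{Local calculations}\label{sec:local}

Let $L$ be a finite extension of $K$, possibly wildly ramified, with ring of integers $\shO_L$ and uniformizer $\pi$. We endow $\Spec\shO_L$ with the log structure of its closed point and write $\Omega_L$ for its module of log differentials.

\begin{Lemma}\label{lem:base}
The $\shO_L$-module $\Omega_L$ is cyclic of finite length. The annihilator of $\dlog p\in\Omega_L$ is $p\shO_L$.
\end{Lemma}

\begin{proof}
Since $\FF$ is algebraically closed, $\shO_L=W[\xi]/(\Phi)$ for an Eisenstein polynomial $\Phi(\xi)=\xi^e-p\,h(\xi)$ with root $\pi$. Here $h(\pi)$ is a unit. The log structure is induced from the divisor $\xi=0$, so
\[
\Omega_L=\big(\shO_L/\pi\Phi'(\pi)\shO_L\big)\cdot\dlog\pi.
\]
Put $c=e-\pi h'(\pi)/h(\pi)$. From $p=\pi^e/h(\pi)$ we obtain
\[
\dlog p=c\,\dlog\pi,\qquad\pi\Phi'(\pi)=p\,h(\pi)\,c.
\]
As $\Phi$ is separable, $c\neq0$. Both assertions follow.
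\end{proof}

Let $\rho\in\QQ$, and assume that $L$ contains the element $\varpi$ of \S\ref{sec:reduction}. The valuation ring of $v_\rho$ in $L(t)$ is
\[
R=\shO_L[T]_{(\pi)}.
\]
We endow it with the log structure of its closed point. Every $h\in L(t)^\times$ then has a log derivative $\dlog h\in\Omega^1_R$, and $\diff h=h\dlog h$ if $h\in R$.

\begin{definition}
For $h=\sum h_jt^j\in K[t]$, set
\[
\partial h=\sum v(h_j)\,h_jt^j,\qquad Dh=\sum j\,h_jt^j,
\]
where the sums are over the non-zero terms of $h$.
\end{definition}

\begin{Lemma}\label{lem:R}
\begin{enumerate}
\item The annihilator of $\dlog p\wedge\dlog t\in\Omega^2_R$ is $pR$.
\item If $h\in K[t]$ and $v_\rho(h)\geq0$, then $\diff h=\partial h\,\dlog p+Dh\,\dlog t$ in $\Omega^1_R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The ring $R$ is a localization of $\shO_L[T,T^{-1}]$, with log structure pulled back from $\shO_L$. Since $\dlog t=\dlog T-\dlog\varpi$, we have
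\[
\Omega^1_R=(R\otimes_{\shO_L}\Omega_L)\oplus R\dlog t,
\]
and the second summand is free. The first summand is cyclic, so $a\mapsto a\wedge\dlog t$ is an isomorphism $R\otimes\Omega_L\to\Omega^2_R$. We conclude by Lemma \ref{lem:base} and the flatness of $R$ over $\shO_L$.

(2) Each term $h_jt^j$ lies in $R$. If it is non-zero, then $h_j$ is $p^{v(h_j)}$ times a unit of $W$, and units of $W$ have zero differential. Hence
\[
\diff(h_jt^j)=h_jt^j\big(v(h_j)\dlog p+j\dlog t\big).
\]
Summing over $j$ gives the formula.
\end{proof}

\subsection{Pulling back a log $2$-form}

In this subsection, $S$ is any smooth projective $W$-scheme and $E\subset S$ is a divisor which is smooth over $W$. We give $S$ the log structure defined by $E$. Let $g:\PP^1_L\to S$ be a $W$-morphism with $g^{-1}(E)=\{\infty\}$. By properness, $g$ induces a morphism $g_R:\Spec R\to S$. It is a log morphism, because a local equation of $E$ pulls back to a non-zero element of $R$.

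\begin{Proposition}\label{prop:vanish}
Let $\omega$ be a global section of $\Omega^2_{S/W}(\log E)$ and let $\rho\in\QQ$. After replacing $L$ by a finite extension, $g_R^*\omega=0$ in $\Omega^2_R$.
\end{Proposition}

\begin{proof}
Consider $(g,T):(\PP^1_L,\infty)\to S\times_W\PP^1_W$ as a $1$-pointed stable map of genus $0$. A stable map over $L$ to a projective $W$-scheme extends over $\shO_L$ after a finite extension of $L$, see \cite{AO}. So we may assume that there is a projective nodal model $\shC\to\Spec\shO_L$ of $\PP^1_L$ with the following properties:
\begin{itemize}
\item $g$ and $T$ extend to morphisms on $\shC$;
\item $\infty$ extends to a section through the smooth locus of $\shC\to\Spec\shO_L$.
\end{itemize}
The special fiber $\shC_0$ is a connected nodal curve of arithmetic genus $0$. The morphism $T:\shC\to\PP^1_{\shO_L}$ is proper and birational. Hence $R$ is the local ring of $\shC$ at the generic point of a component of $\shC_0$.

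Give $\shC$ the log structure of functions which are invertible on $\Aff^1_L=\shC\setminus(\shC_0\cup\infty)$. \'Etale locally at a node, $\shC$ is $\Spec\shO_L[a,b]/(ab-\pi^m)$ for some $m\geq1$. So $\shC$ is log smooth over $\shO_L$, and its sheaf of relative log differentials is $\omega_{\shC/\shO_L}(\infty)$, where $\omega_{\shC/\shO_L}$ is the dualizing sheaf. The sequence \eqref{eq:kato} becomes
\[
0\to\shO_\shC\otimes_{\shO_L}\Omega_L\to\Omega^1_\shC\to\omega_{\shC/\shO_L}(\infty)\to0.
\]
It is locally split, its first term is generated by one element and its last term is a line bundle. Therefore
\begin{equation}\label{eq:omega2}
\Omega^2_\shC\cong\omega_{\shC/\shO_L}(\infty)\otimes_{\shO_L}\Omega_L.
\end{equation}

Since $\Omega_L$ has finite length and $\shC$ is flat over $\shO_L$, the sheaf \eqref{eq:omega2} has a finite filtration with quotients isomorphic to $\omega_{\shC_0}(\infty)$. By duality,
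\[
H^0(\shC_0,\omega_{\shC_0}(\infty))=H^1(\shC_0,\shO_{\shC_0}(-\infty))^\vee.
\]
This is zero, because $H^1(\shO_{\shC_0})=0$ and $H^0(\shO_{\shC_0})$ surjects onto the fiber at $\infty$. Thus $H^0(\shC,\Omega^2_\shC)=0$.

Finally, local equations of $E$ pull back to functions which are invertible on $\Aff^1_L$. So $g:\shC\to S$ is a log morphism, and $g^*\omega$ is a global section of $\Omega^2_\shC$. It vanishes, and hence so does its germ $g_R^*\omega$.
\end{proof}

\section{Solutions through an integral point}\label{sec:bound}

Throughout this section, $F\in W[X,Y,Z]$ is a form of degree $n\geq3$ with smooth reduction, and $k\in W$ has valuation $\nu$, where
\[
0<\nu<n,\qquad p\nmid n\nu.
\]
Let $f=(x,y,z)\in K[t]^3$ be a non-constant solution of $F(f)=k$ with $f(0)\in W^3$. Since $\nu<n$, we have $v(f(0))=0$. We assume that the coordinates are chosen so that
\begin{equation}\label{eq:normal}
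v(x(0))=0,\qquad v(z(0))\geq1,\qquad v\big(F_Y(f(0))\big)=0.
\end{equation}
This can always be arranged by an element of $\mathrm{GL}_3(W)$. Indeed, first achieve $f(0)=(1,0,0)$. Then $F_X(f(0))=nk$ is divisible by $p$. By smoothness, one of $F_Y(f(0))$ and $F_Z(f(0))$ is a unit, and we exchange $Y$ and $Z$ if necessary.

By Lemma \ref{lem:direction}(2), $x$ has the same Newton polygon as $f$. In particular, $x=\sum x_it^i$ is not constant. Set
\begin{equation}\label{eq:rho}
\rho=\min_{i>0}\frac{v(x_i)}{i},\qquad\alpha=v_\rho(z).
\end{equation}
Then $v_\rho(f)=v_\rho(x)=0$, and $x$ has a root of valuation $-\rho$. We choose $L$ containing $\varpi$ and an $n$-th root $\kappa$ of $k$, and let $R$ be as in \S\ref{sec:local}. Thus $y,z\in R$ and $x\in R^\times$.

The next lemma shows that $z$ is visible modulo $p$ on this disk.

\begin{Lemma}\label{lem:alpha}
We have $0<\alpha\leq\nu/n<1$.
\end{Lemma}

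\begin{proof}
Put $c=y(0)/x(0)\in W$. By Lemma \ref{lem:direction}(2), $\alpha>0$ and $v_\rho(y-cx)>0$. We have $(1,c,0)\equiv f(0)/x(0)$ modulo $p$. So $F(1,c,0)\in pW$, and $F_Y(1,c,0)$ is a unit. Expanding $F$ at $(1,c,0)$ gives
\[
\frac{k}{x^n}=F\Big(1,\frac yx,\frac zx\Big)=F(1,c,0)+A\cdot\Big(\frac yx-c\Big)+B\cdot\frac zx
\]
with $A\in R^\times$ and $B\in R$. Hence $v_\rho(y-cx)\geq\min\{\alpha,1\}$.

Suppose that $\alpha>\nu/n$, and let $\tau$ be a root of $x$ of valuation $-\rho$. Since $\nu/n<1$, both $z(\tau)$ and $y(\tau)=(y-cx)(\tau)$ have valuation larger than $\nu/n$. Then $k=F(0,y(\tau),z(\tau))$ has valuation larger than $\nu$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:congruence}
The polynomial
\[
G=\nu\,(x\,Dz-z\,Dx)+n\,(\partial z\,Dx-Dz\,\partial x)\in K[t]
\]
satisfies $v_\rho(G)\geq1$.
\end{Proposition}

\begin{proof}
Define $(S,E)$ over $W$ by \eqref{eq:SE}. Since $p\nmid n$ and $F$ has smooth reduction, $S$ and $E$ are smooth over $W$. By adjunction, $\Omega^2_{S/W}(\log E)\cong\shO_S(n-3)$. Let $\omega$ correspond to the section $X^{n-3}$. On the open set where $X$ and $F_Y$ are invertible, $Z/X$ and $V/X$ are \'etale coordinates, and $\omega$ is a unit times
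\[
\diff(Z/X)\wedge\dlog(V/X).
\]

Let $g$ be the morphism \eqref{eq:g}. By Lemma \ref{lem:direction}(1), $g_R$ sends the closed point of $\Spec R$ to the point $[f(0)]$ of $E$. By \eqref{eq:normal}, it therefore factors through the open set above. After enlarging $L$, Proposition \ref{prop:vanish} gives
\begin{equation}\label{eq:wedge}
\diff(z/x)\wedge\dlog(\kappa/x)=0\quad\text{in }\Omega^2_R.
\end{equation}

We have $n\dlog\kappa=\dlog k=\nu\dlog p$, and $n$ is a unit. Hence Lemma \ref{lem:R}(2) yields
\begin{align*}
\diff(z/x)&=\frac{x\,\partial z-z\,\partial x}{x^2}\,\dlog p+\frac{x\,Dz-z\,Dx}{x^2}\,\dlog t,\\
\dlog(\kappa/x)&=\Big(\frac\nu n-\frac{\partial x}{x}\Big)\dlog p-\frac{Dx}{x}\,\dlog t.
\end{align*}
So the left side of \eqref{eq:wedge} equals
\[
-\frac{G}{nx^2}\,\dlog p\wedge\dlog t.
\]
By Lemma \ref{lem:R}(1), $G\in pR$.
\end{proof}

\begin{Theorem}[See Theorem \ref{thm:general}]\label{thm:index}
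The smallest $\rho$-dominant index $j$ of $z$ is a positive multiple of $p$. In particular, $\deg f\geq\deg z\geq p$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:alpha}, $z\neq0$ and $v(z(0))\geq1>\alpha$. So $j$ exists and is positive. Write $z=\sum z_it^i$. The term of degree $j$ in $G$ is
\[
\sum_{i=0}^jN_i\,z_ix_{j-i}\,t^j,\qquad N_i=\nu(2i-j)+n\big((j-i)\,v(z_i)-i\,v(x_{j-i})\big)\in\ZZ,
\]
where summands with $z_ix_{j-i}=0$ are omitted. For $i<j$ we have $v_\rho(z_it^i)>\alpha$ and $v_\rho(x_{j-i}t^{j-i})\geq0$. Hence these summands have $v_\rho>\alpha$. The whole sum has $v_\rho\geq1>\alpha$ by Proposition \ref{prop:congruence}. So the summand with $i=j$ also has $v_\rho>\alpha$.

Now $v_\rho(z_jx_0t^j)=\alpha$, and $N_j=\nu j$ because $v(x_0)=0$. It follows that $p\mid\nu j$, and therefore $p\mid j$.
\end{proof}

A linear change of coordinates does not affect the degree of $f$, so this proves Theorem \ref{thm:general}.

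\begin{example}
Take $p=2$ and the solution \eqref{eq:were}, so that $x=1+6t^3$ and $z=-6t^2$. Then $\rho=\alpha=1/3$ and $j=2$. Moreover $\partial x=6t^3$ and $\partial z=z$, which gives $G=2xz$. Thus the bound $\deg z\geq p$ is attained.
\end{example}

\section{Calculations for the Fermat cubic}\label{sec:fermat}

\subsection{Degrees of the coordinates}

Assume that $k$ is not a cube, and let $f$ be a polynomial solution of \eqref{eq:cubes} of degree $d$. Its point of contact is a rational point of the Fermat cubic. After permuting the coordinates, we may assume that it is $(1:-1:0)$. Put $u=x+y$ and $q=x-y$. Then
\begin{equation}\label{eq:uq}
3uq^2+u^3+4z^3=4k,\qquad\deg q=d,\qquad\deg u<d,\qquad\deg z<d.
\end{equation}

\begin{Lemma}\label{lem:degrees}
We have $u\neq0$ and $3\deg z=\deg u+2d$. Both $\deg u$ and $d$ are divisible by $3$. If $u$ is constant, then $k$ is twice a cube.
\end{Lemma}

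\begin{proof}
If $u=0$, then $z^3=k$, which is impossible. Comparing degrees in \eqref{eq:uq} gives $3\deg z=\deg u+2d$. At each root $\tau$ of $u$ we have $z(\tau)^3=k$, so $[\QQ(\tau):\QQ]$ is divisible by $3$. Hence $3\mid\deg u$, and then $3\mid d$. Let $u$ be constant. If $u^3\neq4k$, then $(q,z)$ is a non-constant map from $\Aff^1$ to a curve of genus $1$. So $u^3=4k$, that is, $k=2(u/2)^3$.
\end{proof}

From now on, $p\geq5$ is a prime with $3\nmid v(k)$, and we view $f$ in $K[t]^3$. We allow translations of $t$ by elements of $K$, and the replacement of $(f,k)$ by $(p^if,p^{3i}k)$ for $i\in\ZZ$. These operations preserve \eqref{eq:uq} and all degrees. After any translation, we rescale so that
\[
v(f(0))=0.
\]
Then $\nu=v(k)$ is positive and prime to $3$. By Lemma \ref{lem:direction}, $[f(0)]=(1:-1:0)$, and for all $\rho\in\QQ$,
\begin{equation}\label{eq:usmall}
v_\rho(q)=v_\rho(f)\leq0,\qquad v_\rho(u)>v_\rho(q).
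\end{equation}
Together with \eqref{eq:uq}, this gives
\begin{equation}\label{eq:balance}
v_\rho(k-z^3)=v_\rho(uq^2)<v_\rho(u^3).
\end{equation}

\begin{Lemma}\label{lem:square}
Assume that, for some $\rho\in\QQ$, we have $v_\rho(z)=\nu/3$ and the index $\deg z$ is $\rho$-dominant for $z$. Then $p^2\mid\deg z$.
\end{Lemma}

\begin{proof}
Choose $L$ containing $\varpi$, a cube root $\kappa$ of $k$, and an element $\lambda$ with $v(\lambda)=v_\rho(q)$. Put
\[
\tilde z=z/\kappa,\qquad\tilde q=q/\lambda,\qquad\tilde u=\lambda^2u/k,\qquad\varepsilon=k^2/\lambda^6.
\]
By \eqref{eq:usmall} and \eqref{eq:balance}, $\tilde z,\tilde q,\tilde u\in\shO_L[T]$ and $v(\varepsilon)\geq2\nu\geq2$. Equation \eqref{eq:uq} becomes
\begin{equation}\label{eq:tilde}
3\tilde u\tilde q^{\,2}+\varepsilon\tilde u^3+4\tilde z^3=4.
\end{equation}
By assumption, $\tilde z$ has a unit as leading coefficient. Reduce \eqref{eq:tilde} modulo $\pi$ and use $3\deg z=\deg u+2d$. It follows that the reduction of $\tilde q$ has degree $d$ and is coprime to the reduction of $\tilde z$. So $A=\shO_L[T]/(\tilde q)$ is free over $\shO_L$ with basis $1,T,\dots,T^{d-1}$, and $\tilde z$ is a unit in $A$.

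Differentiating \eqref{eq:tilde} with respect to $T$, we obtain
\[
4\tilde z^2\tilde z'=-\varepsilon\,\tilde u^2\tilde u'\quad\text{in }A.
\]
Hence $\tilde z'\in\varepsilon A$. As $\deg\tilde z'<d$, all coefficients of $\tilde z'$ are divisible by $\varepsilon$. The leading one is $\deg z$ times a unit.
\end{proof}

\subsection{Integral solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:degrees}, $3\mid d$. Translate $t$ so that $f(0)\in\ZZ^3$. Since $\nu\leq2$, we have $v(f(0))=0$ without rescaling. As $[f(0)]=(1:-1:0)$, the conditions \eqref{eq:normal} hold in the given coordinates. Let $\rho$ and $\alpha$ be as in \eqref{eq:rho}. By Theorem \ref{thm:index}, $\deg z\geq p$.

Suppose that $\deg z=p$. By Theorem \ref{thm:index} again, $p$ is the only $\rho$-dominant index of $z$, so $\bar z$ is a multiple of $T^p$. By \eqref{eq:usmall} and the choice of $\rho$, the reduction $\bar q$ is proportional to $\bar x$. It is therefore non-constant, with $\bar q(0)\neq0$.

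If $\alpha<\nu/3$, then \eqref{eq:uq} and \eqref{eq:balance} show that $\bar u\bar q^{\,2}$ is proportional to $\bar z^3$. This is impossible, since $\bar q$ has a non-zero root. So $\alpha=\nu/3$ by Lemma \ref{lem:alpha}, and Lemma \ref{lem:square} gives $p^2\mid p$, which is absurd. We conclude that $d>\deg z\geq p+1$.
\end{proof}

\subsection{Rational solutions of degree $6$}\label{sec:six}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
By assumption, $k$ is neither a cube nor twice a cube. So by Lemma \ref{lem:degrees}, a solution of degree at most $8$ has
\[
d=6,\qquad\deg u=3,\qquad\deg z=5.
\]
We will verify the hypothesis of Lemma \ref{lem:square}. This gives the contradiction $p^2\mid5$.

The field generated over $K$ by a root of $u$ contains a cube root $\kappa$ of $k$. Hence it equals $K(\kappa)=K(p^{1/3})$, which is cyclic of degree $3$ over $K$. The three roots of $u$ are conjugate, so $z$ maps them onto the three cube roots of $k$. We translate $t$ so that these roots have trace zero. They are then of the form $b\,p^{1/3}+c\,p^{2/3}$ with $b,c\in K$. So they have a common valuation $-\rho$ with $\rho\in\frac13\ZZ\setminus\ZZ$.

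The number of roots of $z$ of valuation $-\rho$, counted with multiplicity, is divisible by $3$. So $z$ has a root $\tau$ with $v(\tau)\neq-\rho$. Let $\tau$ be any such root, and set
\[
\rho'=\max\{\rho,-v(\tau)\},\qquad\Delta=\{a\in\ol K:v(a-\tau)>-\rho'\},\qquad h=4k-u^3.
\]
No point of $\Delta$ has valuation $-\rho$, so $u$ has no zero in $\Delta$. On $\Delta$, the valuation of $u$ is therefore constant, equal to $v_{\rho'}(u)=v(u_3)-3\rho'$, where $u_3$ is the leading coefficient of $u$. If this value were $\nu/3$, then $\rho'$ would have denominator $9$. But $-\rho'$ is the valuation of a root of $u$ or of $z$, so its denominator is at most $5$. It follows that $h$ has no zero in $\Delta$, and that
\[
v_{\rho'}(h)=\min\{\nu,v_{\rho'}(u^3)\}.
\]

We claim that
\begin{equation}\label{eq:claim}
v_{\rho'}(z^3)\geq v_{\rho'}(h).
\end{equation}
For $\sigma\leq\rho'$, let $v_{\tau,\sigma}$ be the Gauss valuation of the disk $v(t-\tau)\geq-\sigma$. Note that $v_{\tau,\rho'}=v_{\rho'}$. For $\sigma<\rho'$ this disk lies in $\Delta$. So $u$ and $h$ have constant reductions there, and $v_{\tau,\sigma}(h)=v_{\rho'}(h)$. The function $\sigma\mapsto v_{\tau,\sigma}(z)$ is continuous and piecewise affine with rational coefficients, and it tends to $\infty$ as $\sigma\to-\infty$. If \eqref{eq:claim} fails, there is thus a rational $\sigma<\rho'$ with $v_{\tau,\sigma}(z^3)=v_{\tau,\sigma}(h)$. Reducing $3uq^2=h-4z^3$ on this disk and normalizing scalars, we get
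\[
\bar q^{\,2}=1-\bar z^3.
\]
Here $\bar z$ is non-zero and vanishes at the center of the disk, so it is non-constant. Since $p\geq5$, this is a non-constant map from $\Aff^1$ to a curve of genus $1$. This contradiction proves \eqref{eq:claim}.

If $v_{\rho'}(u^3)<\nu$, then \eqref{eq:claim} gives $v_{\rho'}(k-z^3)\geq v_{\rho'}(u^3)$, contrary to \eqref{eq:balance}. So $v_{\rho'}(h)=\nu$, and
\[
v_\rho(z)\geq v_{\rho'}(z)\geq\nu/3.
\]
At the roots of $u$, the polynomial $z/\kappa$ takes the three cube roots of unity as values, and these are distinct in $\FF$. Hence $v_\rho(z)=\nu/3$, and the reduction of $z$ at $\rho$ is non-constant. This implies that $v_\sigma(z)<\nu/3$ for all $\sigma>\rho$. Therefore $\rho'=\rho$.

We have shown that every root of $z$ has valuation at least $-\rho$. Equivalently, the index $\deg z$ is $\rho$-dominant for $z$. So Lemma \ref{lem:square} applies, and the proof is complete.
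\end{proof}

\begin{remark}
The congruence of Proposition \ref{prop:congruence} has precision $p$, and Lemma \ref{lem:alpha} needs $\nu<n$ to place $z$ within that precision. For a solution without a $p$-integral point, the normalization $v(f(0))=0$ makes $\nu$ larger than $3$. This is why Theorem \ref{thm:main} is stated for integral solutions only.
\end{remark}

The arguments of Sections \ref{sec:bound} and \ref{sec:fermat} use one prime at a time. It is natural to ask how much further such local arguments can go.

\begin{openque}
Let $p\geq5$ be a prime. Does $x^3+y^3+z^3=p$ have a non-constant solution in $\ZZ_p[t]$? Does every non-constant solution in $\QQ_p[t]$ have degree at least $p$?
\end{openque}

\end{document}
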